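\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Existence and Asymptotic Behavior of Time-Periodic Viscous Flow\\ around a Moving Body for Data of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Navier--Stokes liquid outside a rigid body that translates and rotates in an arbitrary time-periodic way. We construct time-periodic suitable weak solutions for data of any size. If the body has a nonzero net motion, we prove that every such solution is bounded outside a ball, decays at the sharp wake rate, and has the Oseen fundamental solution as leading term. No smallness, regularity of the solution, or alignment of the translational and angular velocities is assumed. The condition on the motion is necessary: whenever it fails, there is an admissible body force with a regular solution that is not $O(|x|^{-1})$. For a translating body with net motion we also show that the known small solution is the only suitable weak solution, and that regular solutions exist for large data if the period is short.
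\end{abstract}

\section*{Introduction}

Let a rigid body $\mathscr B$ move through a viscous liquid with $T$-periodic translational and angular velocities $\xi(t)$, $\omega(t)$, and put $V:=\xi+\omega\times x$. In a frame attached to $\mathscr B$ the liquid fills an exterior domain $\Omega\subset\R^3$, and one looks for $T$-periodic solutions of
\begin{equation}\label{NS}
\begin{gathered}
\partial_tu+(u-V)\cdot\nabla u+\omega\times u=\Delta u-\nabla p+b,\qquad \Div u=0\qquad\text{in }\Omega\times\R,\\
u=V\quad\text{on }\partial\Omega\times\R,
\end{gathered}
\end{equation}
where $b=\Div\cB$ is a $T$-periodic body force. Over one period the body undergoes a screw displacement. We denote by $\lambda T\ge0$ the length of its translation along the screw axis, and by $e(t)$ the direction of this translation as seen from the body. We say that $\mathscr B$ has a \emph{net motion} if $\lambda>0$. When $\omega\equiv0$, $\lambda e$ is the time average $\bar\xi$ of $\xi$. The expected behavior of the flow is
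\begin{equation}\label{wake}
u=O(\mu^{-1})\ \text{ as }|x|\to\infty,\qquad \mu(x,t):=(1+|x|)\bigl(1+2\lambda(|x|+x\cdot e(t))\bigr),
\end{equation}
uniformly in time. For $\lambda>0$ this describes a wake in the direction $-e$.

Galdi and Silvestre \cite{GS} constructed weak solutions of \eqref{NS} for arbitrary data, without pointwise information at infinity. For $\omega\equiv0$, Galdi \cite{G} obtained a regular solution obeying \eqref{wake}, provided that
\begin{equation}\label{D}
\mathsf D:=\|\xi\|_{W^{2,2}(0,T)}+\|b\|_{W^{1,2}(0,T;L^2)}+\sup\mu^2|\cB|
\end{equation}
is small. Rotation was included by Galdi \cite{G1,G2} and Hishida \cite{H}, who derive a wake when $\omega(t)$ is parallel to a fixed vector. Oscillating boundaries were treated by Eiter and Shibata \cite{ESh}. All these decay theorems concern small data.

For large \emph{steady} flows with $\lambda>0$, \eqref{wake} holds for every Leray solution. This is due to Babenko \cite{Ba} if $\omega=0$, and to Galdi and Kyed \cite{GK1} otherwise; see also \cite{Ky}. The large-data results for time-periodic flows known to us are those of Galdi and Kyed \cite{GK2}, Eiter \cite{E}, Eiter and Galdi \cite{EG}, and Eiter and Silvestre \cite{ES}. They require $\xi$ to be constant and $\omega\equiv0$. They also assume extra regularity of the solution, such as a Serrin-type condition, which the existence theory does not provide.

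The purpose of this paper is to determine the motions for which \eqref{wake} holds without any of these restrictions. We work with suitable weak solutions, that is, weak solutions satisfying the local energy inequality, and prove the following.
\begin{itemize}
\item[(i)] Suitable weak solutions exist for all $\xi$, $\omega$ and $b$ (Theorem \ref{t:ex}).
\item[(ii)] If $\lambda>0$ and $\cB=O(\mu^{-3/2})$, every suitable weak solution satisfies \eqref{wake}. If $\cB=O(\mu^{-2})$, as in \eqref{D}, its leading term is given by the steady Oseen tensor (Theorem \ref{t:main}).
\item[(iii)] For every motion with $\lambda=0$ there is a force with $\cB=O(\mu^{-2})$ and a regular solution that violates \eqref{wake} (Theorem \ref{t:counter}).
\end{itemize}
Thus \emph{\eqref{wake} holds for all such forces and all suitable weak solutions if and only if the body has a net motion}. For $\omega\equiv0$ and $\bar\xi\ne0$ we obtain two further improvements of \cite{G}. The small solution found there is unique among all suitable weak solutions (Theorem \ref{t:uni}). Solutions in the same regularity class exist for arbitrarily large data when the period is short (Theorem \ref{t:reg}).

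The constants in (ii) depend on the solution. The estimate in (ii) cannot be extended to all of $\Omega$, as a consequence of the recent blowup theorem \cite{OA,LR} (Proposition \ref{p:sing}). We do not decide whether \emph{some} everywhere regular solution satisfying \eqref{wake} exists for all data and all periods. Nor do we settle the case $\lambda=0$ with a large force of bounded support, which is open even for steady flow \cite{G3}.

The proof of (ii) takes place in a non-rotating frame that moves with the mean velocity of the body. There the flow is periodic up to a fixed rotation. We first show, by $\eps$-regularity, that $u$ tends to zero uniformly. We then improve its summability by a linear fixed point argument based on the smallness of the tail of the Dirichlet integral. This idea comes from Galdi's proof of Babenko's theorem \cite[Chapter X]{Gab}. To carry it over we treat the last period and the remote past differently, and we use an estimate on planes orthogonal to the motion which does not see the rotation. The pointwise bound follows by iteration on paraboloidal regions. The example in (iii) consists of two opposite Landau jets whose strength grows slowly with the distance.

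Section 1 contains the definitions and some auxiliary lemmas. Sections 2 and 3 are devoted to (i) and (ii), Section 4 to uniqueness and regularity, and Section 5 to the counterexamples.

\section{Preliminaries}

The domain $\Omega$ is of class $C^2$. Its complement is contained in the ball $B_{R_*}$ and has the origin as an interior point. We put $\Omega_R=\Omega\cap B_R$, and the subscript ``loc'' means ``on every $\Omega_R$''. The $L^q$-norm is $\|\cdot\|_q$, and $P$ is the Helmholtz projector. We abbreviate $L^r(0,T;X)$ to $L^r(X)$. For periodic functions, $W^{k,r}$-regularity in time is understood on $\R/T\mathbb Z$. We set $(v\otimes z)_{ij}=v_iz_j$ and $(\Div F)_i=\partial_jF_{ij}$. Pointwise bounds hold almost everywhere, and $O$-symbols refer to $|x|\to\infty$, uniformly in $t$. We always assume that the data are $T$-periodic and that
\begin{equation}\label{H}
\xi,\omega\in W^{1,2},\qquad b=\Div\cB,\qquad b,\cB\in L^2(L^2).
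\end{equation}

A \emph{lift} is a $T$-periodic solenoidal field $a\in W^{1,2}(L^2_{\rm loc})\cap L^2(W^{2,2}_{\rm loc})$ with $a=V$ on $\partial\Omega$. We write
\[
N(a):=\partial_ta+(a-V)\cdot\nabla a+\omega\times a-\Delta a .
\]

\begin{definition}
A $T$-periodic pair $(u,p)$ is a \emph{suitable weak solution} if
\[
u\in L^2(L^6)\cap L^\infty(L^2_{\rm loc}),\qquad \nabla u\in L^2(L^2),\qquad p\in L^{3/2}(L^{3/2}_{\rm loc}),
\]
if \eqref{NS} holds in the sense of distributions and traces, and if for some lift $a$ the field $w=u-a$ satisfies
\begin{equation}\label{LEI}
\begin{split}
2\iint\phi|\nabla w|^2\le\iint\Bigl\{&|w|^2\bigl(\partial_t\phi+\Delta\phi+(u-V)\cdot\nabla\phi\bigr)+2p\,w\cdot\nabla\phi\\
&+2\phi\,w\cdot\bigl(b-N(a)-w\cdot\nabla a\bigr)\Bigr\}
\end{split}
\end{equation}
for all nonnegative $\phi\in C_0^\infty(\R^3\times\R)$, the integrals being over $\Omega\times\R$.
\end{definition}

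If \eqref{LEI} holds for one lift $a$, it holds for any other lift $a'$. Indeed, $\phi(a-a')$ vanishes on $\partial\Omega$ and belongs to $W^{1,2}(L^2)\cap L^\infty(L^6)\cap L^3(W^{1,3})$. It is therefore an admissible test function in the equation for $w$, and the resulting identity converts one inequality into the other. Taking $a$ of bounded support, we see that far from the body \eqref{LEI} is the usual inequality of \cite{CKN}.

We next introduce the frame used at large distances. The position of the body in an inertial frame is $\Phi_tx=\sQ(t)x+X(t)$, where $\sQ(t)\in SO(3)$, $\dot\sQ x=\sQ(\omega\times x)$ and $\dot X=\sQ\xi$. By uniqueness for these differential equations, $\Phi_{t+T}=\Sigma\circ\Phi_t$ with $\Sigma=\Phi_T\circ\Phi_0^{-1}$. By Chasles' theorem we can choose the inertial frame so that
\[
\Sigma z=\sR z+\lambda Te_1,\qquad \sR\in SO(3),\quad \sR e_1=e_1,\quad\lambda\ge0 .
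\]
This defines the number $\lambda$ and the $T$-periodic vector $e(t):=\sQ(t)^\top e_1$ in \eqref{wake}. Put
\begin{equation}\label{frame}
\begin{gathered}
y=y(x,t):=\Phi_tx-\lambda te_1,\\
v(y,t):=\sQ u(x,t),\qquad \pi(y,t):=p(x,t),\qquad F(y,t):=\sQ\cB(x,t)\sQ^\top .
\end{gathered}
\end{equation}
Then $y(x,t+T)=\sR y(x,t)$. Hence $y-\sQ(t)x$ is bounded, and the body stays in a fixed ball $|y|<L_0$. For $|y|>L_0$ we have
\begin{equation}\label{NSy}
\partial_tv-\lambda\partial_1v-\Delta v+\nabla\pi=\Div(F-v\otimes v),\qquad\Div v=0,
\end{equation}
together with the corresponding local energy inequality. Periodicity of $u$ becomes
\begin{equation}\label{tw}
v(\sR y,t+T)=\sR v(y,t).
\end{equation}
A field satisfying \eqref{tw} will be called \emph{$\sR$-periodic}.

The next two lemmas are known. The first is obtained by applying Hopf's cut-off to vector potentials of the six basic rigid fields; see \cite[Section III.6]{Gab} and \cite{GS}.

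\begin{lemma}\label{l:hopf}
There are solenoidal fields $a_1,\dots,a_6\in C_0^\infty(\R^3)$, depending only on $\Omega$ and on a bound for $|\xi|+|\omega|$, such that $a=\sum_{j=1}^3(\xi_ja_j+\omega_ja_{j+3})$ is a lift and
\[
\||a(t)|\,z\|_2\le\tfrac12\|\nabla z\|_2\qquad\text{for all }z\in W^{1,2}_0(\Omega),\ t\in\R.
\]
\end{lemma}

The second collects the $L^2$-theory \cite{Hey} and the maximal regularity \cite{GiS,MS} of the Stokes problem.

\begin{lemma}\label{l:stokes}
Every solenoidal $z\in W^{1,2}_0(\Omega)\cap W^{2,2}(\Omega)$ satisfies
\begin{equation}\label{hey}
\|\nabla^2z\|_2\le C(\|P\Delta z\|_2+\|\nabla z\|_2).
\end{equation}
Let $f\in L^2(L^2)$, and let $z_0\in W_0^{1,2}(\Omega)$ be solenoidal. The unique finite-energy weak solution of
\[
\partial_tz-\Delta z+\nabla p=f,\quad \Div z=0,\quad z|_{\partial\Omega}=0,\quad z(0)=z_0
\]
lies in $W^{1,2}(L^2)\cap L^2(W^{2,2})$, and $\|\nabla p\|_{L^2(L^2)}\le C(\|\nabla z_0\|_2+\|f\|_{L^2(L^2)})$. If $z_0=0$ and $1<q,s<\infty$, then also $\|\nabla p\|_{L^s(L^q)}\le C\|f\|_{L^s(L^q)}$. The constants depend only on $\Omega,T,q,s$.
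\end{lemma}

Finally, we need the $\eps$-regularity criterion of \cite{CKN} in quantitative form, for a force that is the divergence of a bounded tensor. The argument is a standard one (compare \cite{Ku}), and we include it for completeness. Let $\cC_r=B_r\times(-r^2,0)$, and let $\pi_r(t)$ be the mean of $\pi(\cdot,t)$ over $B_r$.

\begin{lemma}\label{l:eps}
Let $v\in L^\infty_tL^2_y\cap L^2_tW^{1,2}_y$ and $\pi\in L^{3/2}$ satisfy \eqref{NSy} with $\lambda=0$, and the local energy inequality, in $\cC_1$. There are absolute constants $\eps_0,C>0$ such that, if
\[
\Theta:=\iint_{\cC_1}\bigl(|v|^3+|\pi-\pi_1|^{3/2}\bigr)+\|F\|_\infty^{3/2}\le\eps_0,
\]
then $|v|\le C\Theta^{1/3}$ in $\cC_{1/2}$.
\end{lemma}

\begin{proof}
Center the cylinders at a point of $\cC_{1/2}$, and for $r\le\frac12$ put
\[
A(r)=r^{-2}\iint_{\cC_r}|v|^3,\qquad D(r)=r^{-2}\iint_{\cC_r}|\pi-\pi_r|^{3/2},\qquad f(r)=r^3\|F\|_\infty^{3/2}.
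\]
We claim that for $0<\kappa<\frac14$
\begin{equation}\label{AD}
\begin{aligned}
A(\kappa r)&\le C\kappa^3A(r)+C_\kappa\bigl[(A(r)+D(r))^{3/2}+f(r)^2\bigr],\\
D(\kappa r)&\le C\kappa^{5/2}D(r)+C\kappa^{-2}(A(r)+f(r)).
\end{aligned}
\end{equation}
Rescale to $r=1$. Let $\mathcal G$ be the heat kernel, and let $\eta$ be a cut-off for $\cC_1$ equal to $1$ on $\cC_{1/2}$. The function $\phi=\kappa^2\eta\,\mathcal G(y,\kappa^2-t)$ satisfies $\phi\ge c/\kappa$ on $\cC_\kappa$, $|(\partial_t+\Delta)\phi|\le C\kappa^2$, and $\phi+|\nabla\phi|\le C_\kappa$. We use it in the local energy inequality and integrate the force term by parts. With Young's inequality this gives
\[
\frac1\kappa\esssup_{-\kappa^2<t<0}\int_{B_\kappa}|v|^2+\frac1\kappa\iint_{\cC_\kappa}|\nabla v|^2\le C\kappa^2A^{2/3}+C_\kappa(A+D+f^{4/3}).
\]
The left side controls $A(\kappa)^{2/3}$, which proves the first claim. For the second, write $\pi$ as $\Delta^{-1}\Div\Div[(F-v\otimes v)1_{B_1}]$ plus a function harmonic in $B_1$. Then apply the Calder\'on--Zygmund inequality to the former and the interior gradient estimate to the latter.

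By \eqref{AD}, the quantity $Y=A+\kappa^{9/2}D+f$ obeys $Y(\kappa r)\le C\kappa^{5/2}Y(r)+C_\kappa Y(r)^{3/2}$ as long as $Y(r)\le1$. Choosing first $\kappa$ and then $\eps_0$ small, we obtain by induction $Y(\kappa^n/2)\le\kappa^{2n}Y(1/2)$. Hence $Y(r)\le C\Theta r^2$, and so
\begin{equation}\label{morrey}
r^{-4}\iint_{\cC_r}\bigl(|v|^2+|\pi-\pi_r|+|F|\bigr)\le C\Theta^{2/3}r^{1/3}.
\end{equation}
Let $\mathcal H$ be the heat kernel smoothly cut off to $\{|y|<\frac12,\ t<\frac14\}$. Almost everywhere in the original cylinder $\cC_{1/2}$ we have
\[
v=\sigma*v+\nabla\mathcal H*(F-v\otimes v-\pi I),
\]
with space-time convolutions and a bounded kernel $\sigma$. Decompose $\mathcal H=\sum_{j\ge1}\mathcal H_j$ smoothly into parabolic shells of size $r_j=2^{-j}$. Then $|\nabla\mathcal H_j|\le Cr_j^{-4}$ and $\int\nabla\mathcal H_j\,dy=0$. Summing \eqref{morrey} over $r=r_j$ completes the proof.
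\end{proof}

\section{On the Existence of Suitable Weak Solutions}

The energy estimate for \eqref{NS} controls only $\nabla u$ in $L^2(L^2)$. To pass to the limit in \eqref{LEI} we must also bound the local kinetic energy and the pressure, in spite of the unbounded coefficient $\omega\times x$.

\begin{theorem}\label{t:ex}
For all data satisfying \eqref{H}, problem \eqref{NS} has a suitable weak solution.
\end{theorem}

\begin{proof}
\emph{Step 1: approximation.} Let $a$ be as in Lemma \ref{l:hopf}, and let $J_\eps$ denote spatial mollification of the extension by zero. Take a smooth $\zeta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put
\[
\zeta_\eps(x)=\zeta(\eps^2\log|x|),\qquad V_\eps=\xi+\zeta_\eps\,\omega\times x .
\]
The field $V_\eps$ is bounded and solenoidal, and its symmetric gradient is at most $C\eps^2$. Recall that $\curl(A\times w)=w\cdot\nabla A-A\cdot\nabla w$ for solenoidal $A$ and $w$. We look for a $T$-periodic solenoidal $w=w_\eps$, vanishing on $\partial\Omega$, such that
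\begin{equation}\label{app}
\partial_tw+\eps w+\curl(V_\eps\times w)+(J_\eps w+a)\cdot\nabla w+w\cdot\nabla a=\Delta w-\nabla p+b-N(a).
\end{equation}
For small $\eps$, testing with $w$ and using Lemma \ref{l:hopf} gives
\begin{equation}\label{en}
\frac d{dt}\|w\|_2^2+\eps\|w\|_2^2+\frac12\|\nabla w\|_2^2\le C\bigl(\|\cB\|_2^2+\|N(a)\|_{6/5}^2\bigr).
\end{equation}
Thus the period map of each Galerkin system sends a ball into itself, and it has a fixed point by Brouwer's theorem. The usual limit yields a periodic weak solution $w\in L^\infty(L^2)\cap L^2(W_0^{1,2})$ of \eqref{app}. As $J_\eps w$ and $V_\eps$ are bounded, all lower order terms lie in $L^2(L^2)$. By Lemma \ref{l:stokes} and periodicity, $w\in W^{1,2}(L^2)\cap L^2(W^{2,2})$.

From now on all bounds are uniform in $\eps$. By \eqref{en}, $\nabla w$ and $\sqrt\eps\,w$ are bounded in $L^2(L^2)$, and $w$ is bounded in $L^2(L^6)$. Choose $t_0$ with $\|\nabla w(t_0)\|_2\le C$. We work on $(t_0,t_0+T)$.

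Let $\theta$ be smooth and radial, with $\theta=0$ for $|x|\le3R_*$ and $\theta=1$ for $|x|\ge4R_*$. The field $A=\theta\zeta_\eps\,\omega\times x$ is solenoidal, and $V_\eps-A=\xi+(1-\theta)\,\omega\times x$ for small $\eps$. Therefore \eqref{app} reads
\begin{equation}\label{app2}
\partial_tw+\curl(A\times w)+J_\eps w\cdot\nabla w=\Delta w-\nabla p+f,\qquad \|f\|_{L^2(L^2)}\le C.
\end{equation}

\emph{Step 2: kinetic energy.} Solve by characteristics
\[
\partial_tW+\curl(A\times W)=0,\qquad W(t_0)=w(t_0).
\]
The field $W(t)\in W_0^{1,2}(\Omega)$ is solenoidal and equals $w(t_0)$ near the body. We have $|\nabla A|+|x||\nabla^2A|\le C$. Hence Hardy's inequality $\|W/|x|\|_2\le2\|\nabla W\|_2$ gives $\frac d{dt}\|\nabla W\|_2^2\le C\|\nabla W\|_2^2$, and so $\|\nabla W(t)\|_2\le C$.

Let $z=w-W$. Subtract the equation for $W$ from \eqref{app2} and test with $z$:
\begin{align*}
\frac12\frac d{dt}\|z\|_2^2&\le C\|z\|_2^2+\|w\|_6\|\nabla W\|_2\|z\|_3+\|\nabla w\|_2\|\nabla z\|_2+\|f\|_2\|z\|_2\\
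&\le C\bigl(1+\|\nabla w\|_2^2+\|f\|_2^2\bigr)\bigl(1+\|z\|_2^2\bigr).
\end{align*}
Here we used $\|z\|_3^2\le C\|z\|_2\|\nabla z\|_2$ and $\|\nabla z\|_2\le\|\nabla w\|_2+C$. Since $z(t_0)=0$, Gronwall's lemma bounds $z$ in $L^\infty(L^2)\cap L^2(W^{1,2})$, hence in $L^6(L^{18/7})$. Consequently $w$ is bounded in $L^\infty(L^2_{\rm loc})$, and
\begin{equation}\label{nl}
\|J_\eps z\cdot\nabla w\|_{L^{3/2}(L^{9/8})}+\|J_\eps W\cdot\nabla w\|_{L^2(L^{3/2})}\le C.
\end{equation}

\emph{Step 3: pressure.} Let $\Psi$ solve $\partial_t\Psi-\Delta\Psi=A\times w$ in $\R^3$, with $\Psi(t_0)=0$. The source vanishes for $|x|\le3R_*$ and is at most $C|x||w|$. By the Gaussian decay of the heat kernel, every spatial derivative of $\Psi$ is bounded on $B_{2R_*}$ by $C\|w\|_{L^2(L^6)}$. Let $\theta_1$ be smooth, equal to $0$ on $B_{R_*}$ and to $1$ outside $B_{2R_*}$. The field $\tilde w=w+\curl(\theta_1\Psi)$ is solenoidal, vanishes on $\partial\Omega$, equals $w(t_0)$ at $t_0$, and solves
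\[
\partial_t\tilde w-\Delta\tilde w+\nabla p=\bigl[f-\curl(2\nabla\theta_1\cdot\nabla\Psi+\Psi\Delta\theta_1)\bigr]-J_\eps z\cdot\nabla w-J_\eps W\cdot\nabla w .
\]
For fixed $\eps$ the three terms on the right are in $L^2(L^2)$, and the first is uniformly bounded there. We apply Lemma \ref{l:stokes} to each of them, assigning the initial value to the first. By \eqref{nl}, $\nabla p$ is bounded in $L^2(L^2)+L^{3/2}(L^{9/8})+L^2(L^{3/2})$. Normalize $p$ to have zero mean on $\Omega_{R_*}$. Then $p$ is periodic, and by the Sobolev embedding it is bounded in $L^{3/2}(L^{9/5}_{\rm loc})$.

\emph{Step 4: the limit.} For each $R$, the fields $w_\eps$ are bounded in $L^{10/3}(\Omega_R\times(0,T))$, and $\partial_tw_\eps$ is bounded in $L^{3/2}(W^{-1,3/2}(\Omega_R))$. By the Aubin--Lions lemma, along a subsequence $w_\eps$ and $J_\eps w_\eps$ converge strongly in $L^3(L^3_{\rm loc})$ to a field $w$, while $\nabla w_\eps$ and $p_\eps$ converge weakly. Thus $u=w+a$ solves \eqref{NS} in the required class.

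Multiply \eqref{app} by $2\phi w_\eps$, with $\eps$ so small that $V_\eps=V$ on the support of $\phi$, and drop the nonnegative damping term. The result is \eqref{LEI} for $w_\eps$, with $J_\eps w_\eps+a$ in place of $u$. Its right side converges and its left side is weakly lower semicontinuous. This proves \eqref{LEI}.
\end{proof}

\section{On the Asymptotic Behavior in the Presence of a Net Motion}

In this section $\lambda>0$, constants may depend on $\lambda$ and $T$, and $*$ is convolution in space. Let $K(\cdot,\tau)$ be the kernel of $e^{\tau\Delta}P$ in $\R^3$. It obeys Oseen's classical bounds $|\partial_\tau^j\nabla^kK|\le C(|y|+\sqrt\tau)^{-3-k-2j}$. Put
\[
\Gamma(y,\tau)=K(y+\lambda\tau e_1,\tau),\qquad \delta(y,\tau)=|y+\lambda\tau e_1|+\sqrt\tau,\qquad \rho(y)=1+\inf_{\tau\ge0}\delta(y,\tau).
\]
Then
\begin{equation}\label{ker}
|\Gamma|\le C\delta^{-3},\qquad|\nabla\Gamma|\le C\delta^{-4},\qquad|\partial_\tau\Gamma|\le C(\delta^{-4}+\delta^{-5}),
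\end{equation}
and $\mathcal E=\int_0^\infty\Gamma\,d\tau$ is the steady Oseen fundamental tensor. Note that $\delta\simeq1+\delta$ if $|y|\ge1$ or $\tau\ge T$.

Convolution estimates of the following type are well known \cite{KNP}. The function $\rho$ allows a short proof of those we need.

\begin{lemma}\label{l:rho}
\begin{itemize}
\item[\rm(a)] We have $\rho(y)\le1+|y|$ and $\rho(y)\le\rho(z)+\rho(y-z)-1$. The set $\{\rho\le r\}$ has measure at most $Cr^4$. Moreover $\rho(y(x,t))^2\simeq\mu(x,t)$.
\item[\rm(b)] If $k>1$ and $\gamma\ge0$ is $T$-periodic, then
\[
\int_0^\infty(1+\delta(y,\tau))^{-k}\gamma(\tau)\,d\tau\le C\rho(y)^{1-k}\int_0^T\gamma .
\]
\item[\rm(c)] The function $H=\int_0^\infty\delta^{-4}d\tau$ satisfies $H*\rho^{-3}\le C\rho^{-2}$ and $H*\rho^{-4}\le C\rho^{-3}\log(1+\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first two claims follow by taking $\tau=0$ and from the subadditivity of $\delta$ in $(y,\tau)$. Write $y=(y_1,y')$. If $y_1\ge0$, then $\rho=1+|y|$. If $y_1<0$, then $\rho\simeq1+|y'|+|y_1|^{1/2}$. For the upper bound take $\lambda\tau=|y_1|$. For the lower bound note that either $\lambda\tau$ or $|y_1+\lambda\tau|$ is at least $|y_1|/2$. This gives the measure estimate. For $y_1<0$ we also have $|y|(|y|+y_1)\simeq|y'|^2$. In both cases, therefore, $\rho^2\simeq(1+|y|)(1+2\lambda(|y|+y_1))$. Finally, $\rho(y(x,t))\simeq\rho(\sQ(t)x)$ because $y-\sQ x$ is bounded.

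(b) Use $2(1+\delta)\ge\rho+|y_1+\lambda\tau|$ and the bound $\sum_{n\in\mathbb Z}(\rho+|s+\lambda nT|)^{-k}\le C\rho^{1-k}$, which is uniform in $s\in\R$.

(c) The function $H$ is integrable on $B_1$, since $\|\delta^{-4}(\cdot,\tau)\|_1=C\tau^{-1/2}$ and $\delta^{-4}\le\tau^{-2}$. Outside $B_1$ we have $H\le C\rho^{-3}$ by (b). It thus suffices to estimate $\int\rho(y-z)^{-3}\rho(z)^{-k}dz$ for $k=3,4$. Let $r=\rho(y)$, and use (a). The region $\rho(z)\le r/2$ contributes at most $Cr^{-3}\int_{\rho\le r}\rho^{-k}$. The region $\rho(y-z)\le r/2$ contributes at most $Cr^{-k}\int_{\rho\le r}\rho^{-3}\le Cr^{1-k}$. By H\"older's inequality, the rest contributes at most $\int_{\rho>r/2}\rho^{-3-k}\le Cr^{1-k}$. Finally, $\int_{\rho\le r}\rho^{-k}$ is at most $Cr$ for $k=3$ and $C\log(1+r)$ for $k=4$.
\end{proof}

The next lemma recovers, for $\sR$-periodic fields, the gain of summability of the steady Oseen problem.

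\begin{lemma}\label{l:slab}
Let $2<r<\infty$ and $\frac1q=\frac1r+\frac12$. If $f$ is $\sR$-periodic, then for all $t$
\[
\Bigl\|\int_T^\infty|\Gamma(\tau)|*|f(t-\tau)|\,d\tau\Bigr\|_r\le C\|f\|_{L^1(L^q)}.
\]
\end{lemma}

\begin{proof}
Since $\sR$ is a rotation about $e_1$, the function $\varphi(y_1,t)=\|f(y_1,\cdot,t)\|_{L^q(\R^2)}$ is $T$-periodic in $t$. By \eqref{ker}, $\|\Gamma(y_1,\cdot,\tau)\|_{L^2(\R^2)}\le C\delta(y_1e_1,\tau)^{-2}$. We apply Young's inequality in $\R^2$, then Lemma \ref{l:rho}(b) and the bound $\rho(se_1)\ge c|s|^{1/2}$. The $L^r(\R^2)$-norm of the integral on the plane with abscissa $y_1$ is then at most
\[
C\int_\R\int_T^\infty\frac{\varphi(z_1,t-\tau)}{\delta((y_1-z_1)e_1,\tau)^2}\,d\tau\,dz_1\le C\int_\R|y_1-z_1|^{-1/2}\int_0^T\varphi(z_1,s)\,ds\,dz_1 .
\]
The claim follows from the Hardy--Littlewood--Sobolev inequality on $\R$ and Minkowski's inequality.
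\end{proof}

For the rest of this section $(u,p)$ is a suitable weak solution and $\cB=O(\mu^{-3/2})$. Constants may depend on the solution. We use the variables \eqref{frame}, and enlarge $L_0\ge1$ so that $|F|\le C\rho^{-3}$ for $|y|>L_0$. Given $L>L_0$, let $0\le\chi\le1$ be smooth and radial, equal to $0$ on $B_L$ and to $1$ outside $B_{2L}$. By \eqref{NSy},
\begin{equation}\label{cut}
(\partial_t-\lambda\partial_1-\Delta)(\chi v)+\nabla(\chi\pi)=\Div G+g\qquad\text{in }\R^3\times\R,
\end{equation}
where
\[
G=\chi(F-v\otimes v),\qquad g=(\pi I+v\otimes v-F)\nabla\chi-\lambda v\,\partial_1\chi-2\nabla\chi\cdot\nabla v-v\Delta\chi .
\]
Here $G\in L^1(L^3)$, while $g\in L^{3/2}(L^{3/2})$ is $\sR$-periodic and supported in $\overline B_{2L}$.

Taking the divergence of \eqref{cut} gives $\Delta(\chi\pi)=\Div\Div G+\ell$, where
\[
\ell=\Div g-(\partial_t-\lambda\partial_1-\Delta)(v\cdot\nabla\chi).
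\]
By \eqref{NSy}, $\ell\in L^{3/2}(W^{-1,3/2})$, and $\ell$ is supported in $\overline B_{2L}$. The function $\chi\pi-\Delta^{-1}\Div\Div G-\Delta^{-1}\ell$ is harmonic in $\R^3$. After mollification in space and time its gradient tends to zero at infinity, by \eqref{cut}. So it depends on $t$ only. Subtracting this function of time from $\pi$, which does not affect \eqref{LEI}, we obtain
\begin{equation}\label{press}
|\pi-\Delta^{-1}\Div\Div G|\le k(t)|y|^{-1}\quad\text{for }|y|\ge3L,\qquad k\in L^{3/2}(0,T)\ \text{periodic}.
\end{equation}

\begin{lemma}\label{l:zero}
$\esssup_{|y|>R,\ t\in\R}|v(y,t)|\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
All limits in this proof are for $|y_0|\to\infty$. Let $\eta$ be a translate of a fixed cut-off, supported in $Z=B_2(y_0)\times(-T,2T)$ and equal to $1$ on $B_1(y_0)\times[0,T]$. The number $\Lambda=\esssup_t\|\eta v\|_2$ is finite. The local energy inequality with $\phi=\eta^2$ gives
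\[
\Lambda^2\le C\iint_Z\bigl(|v|^2+|\nabla v|^2+|F|^2\bigr)+C\Lambda\int_{-T}^{2T}\bigl\||v|^2+|\pi|\bigr\|_{L^2(B_2(y_0))}\,dt .
\]
Both integrals tend to zero, because $v\in L^2(L^6)$, $\nabla v\in L^2(L^2)$, $\Delta^{-1}\Div\Div G\in L^1(L^3)$, and \eqref{press} holds. Thus $\Lambda\to0$, and by \eqref{tw}
\begin{equation}\label{uloc}
\esssup_{t\in\R}\int_{B_1(y_0)}\bigl(|v|^2+|G|\bigr)\to0 .
\end{equation}
By interpolation, the $L^3$-norm of $v$ on cylinders of any fixed size centered at $(y_0,t_0)$ tends to zero, uniformly in $t_0$.

Let $r=1+\lambda$, and split $G$ into its parts inside and outside $B_{2r}(y_0)$. By the Calder\'on--Zygmund inequality, the contribution of the first part to $\Delta^{-1}\Div\Div G$ tends to zero in $L^{3/2}(\R^3\times(t_0-1,t_0))$. The contribution of the second part has gradient on $B_r(y_0)$ at most
\[
C\int_{|z-y_0|>2r}|z-y_0|^{-4}|G(z,t)|\,dz .
\]
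This tends to zero uniformly in $t$, by \eqref{uloc} and $G\in L^\infty(L^1_{\rm loc})$. In view of \eqref{press}, the quantity $\Theta$ of Lemma \ref{l:eps} for the solution $(z,s)\mapsto v(y_0+z-\lambda se_1,t_0+s)$ tends to zero uniformly in $t_0$. That lemma gives the claim.
\end{proof}

The flux of $V$ through $\partial\Omega$ vanishes, so $\int v\cdot\nabla\chi\,dy=0$. Hence
\begin{equation}\label{h}
h:=\chi v-P(\chi v)=\nabla\Delta^{-1}(v\cdot\nabla\chi)\in L^\infty(L^6),\qquad |h|\le C|y|^{-3}\quad\text{for }|y|\ge3L.
\end{equation}

\begin{lemma}\label{l:sum}
If $L$ is large enough, then $v1_{\{|y|>L\}}\in L^\infty(L^{11/5}\cap L^\infty)$, and
\begin{equation}\label{rep}
\chi v(t)=h(t)+\int_0^\infty\bigl[\Gamma(\tau)*g(t-\tau)+\nabla\Gamma(\tau)*G(t-\tau)\bigr]d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Apply $P$ to \eqref{cut} and use Duhamel's formula on $(t-nT,t)$. For almost every $t$, the contribution of the initial value is at most $C(nT)^{-1/4}\|\chi v(t)\|_6$, by \eqref{tw}. So it disappears as $n\to\infty$. For $\tau>T$ we write $\Div(\chi v\otimes v)=\chi v\cdot\nabla v+g_1$, where $g_1=(v\cdot\nabla\chi)v$. We arrive at
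\begin{equation}\label{fix}
\chi v+\mathcal L(\chi v)=z_0,
\end{equation}
where, with $1_L=1_{\{|y|>L\}}$,
\begin{align*}
\mathcal Lz(t)&=\int_0^T\nabla\Gamma(\tau)*(1_Lv\otimes z)(t-\tau)\,d\tau+\int_T^\infty\Gamma(\tau)*(1_Lz\cdot\nabla v)(t-\tau)\,d\tau,\\
z_0(t)&=h(t)+\int_0^T\Gamma(\tau)*g(t-\tau)\,d\tau+\int_T^\infty\Gamma(\tau)*(g-g_1)(t-\tau)\,d\tau\\
&\qquad+\int_0^\infty\nabla\Gamma(\tau)*(\chi F)(t-\tau)\,d\tau .
\end{align*}
The estimates below show that these integrals converge absolutely.

Let $X_1$ and $X_2$ be the spaces of $\sR$-periodic fields on $\R^3$ in $L^2(L^6)$ and $L^\infty(L^{11/5})$, respectively. The operator $\mathcal L$ preserves $\sR$-periodicity, because $\Gamma(\sR y,\tau)=\sR\Gamma(y,\tau)\sR^\top$. We use $\|\nabla\Gamma(\tau)\|_1\le C\tau^{-1/2}$ in its first term, and Lemma \ref{l:slab} with H\"older's inequality in the second. Its norm on either space is then at most
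\[
C\bigl(\|1_Lv\|_{L^\infty(L^\infty)}+\|1_L\nabla v\|_{L^2(L^2)}\bigr),
\]
with $C$ independent of $L$. By Lemma \ref{l:zero} we can fix $L$ so that this is less than $\frac12$.

By \eqref{fix}, $z_0\in X_1$. We check that its four terms belong to $X_2$. For the first use \eqref{h}. For the second use $\|\Gamma(\tau)*g\|_{11/5}\le C\tau^{-7/22}\|g\|_{3/2}$ and $\tau^{-7/22}\in L^3(0,T)$. For the third use Lemma \ref{l:slab} with $q=22/21$. The fourth is at most $C\rho^{-2}\in L^{11/5}$, by Lemma \ref{l:rho}.

The Neumann series now gives a solution of $z+\mathcal Lz=z_0$ in $X_1\cap X_2$. By uniqueness in $X_1$ it equals $\chi v$. This proves the first assertion. Undoing the integration by parts gives \eqref{rep}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let the data satisfy \eqref{H}, with $\lambda>0$ and $\cB=O(\mu^{-3/2})$. For every suitable weak solution of \eqref{NS} there are constants $C$ and $R$ such that
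\begin{equation}\label{main}
|u(x,t)|\le\frac{C}{(1+|x|)\bigl(1+2\lambda(|x|+x\cdot e(t))\bigr)}\qquad\text{for }|x|\ge R,\ t\in\R .
\end{equation}
If $\cB=O(\mu^{-2})$, there is a constant vector $m$ with $\sR m=m$ such that
\begin{equation}\label{exp}
u(x,t)=\sQ(t)^\top\mathcal E(y(x,t))\,m+O\bigl(\mu^{-3/2}\log|x|\bigr).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the linear terms.} Let $\gamma(t)=\int g(y,t)\,dy$, so that $\gamma(t+T)=\sR\gamma(t)$. Let $m$ be the orthogonal projection of $\bar\gamma=T^{-1}\int_0^T\gamma$ onto $\ker(\sR-I)$. We have $\int_{nT}^{(n+1)T}(\gamma-m)=T\sR^n(\bar\gamma-m)$, and $\bar\gamma-m$ lies in the range of $\sR-I$. The sum over $n$ therefore telescopes, and $\gamma-m$ has a bounded primitive.

Let $|y|\ge3L$. For $|z|\le2L$, \eqref{ker} gives
\[
|\Gamma(y-z,\tau)-\Gamma(y,\tau)|+|\partial_\tau\Gamma(y,\tau)|\le C(1+\delta(y,\tau))^{-4}.
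\]
In \eqref{rep} we first replace $\Gamma(\tau)*g(t-\tau)$ by $\Gamma(y,\tau)\gamma(t-\tau)$. We then replace $\gamma$ by $m$, integrating the difference by parts in $\tau$. By Lemma \ref{l:rho}(b) both errors are $O(\rho^{-3})$. With \eqref{h} we get
\begin{equation}\label{key}
|v(y,t)-\mathcal E(y)m|\le C\rho(y)^{-3}+C\int_0^\infty\!\!\int\delta(y-z,\tau)^{-4}|G(z,t-\tau)|\,dz\,d\tau .
\end{equation}
By Lemma \ref{l:rho}(b),(c), both $|\mathcal E(y)|$ and the contribution of $F$ to this integral are at most $C\rho^{-2}$.

\emph{Step 2: a first decay rate.} For $r\ge1+3L$ let
\[
S(r)=\esssup\{|v(y,t)|:\ \rho(y)\ge r,\ t\in\R\}.
\]
By Lemma \ref{l:zero}, $S(r)\to0$ as $r\to\infty$. Let $\rho(y)\ge2r$. We estimate the contribution of $\chi|v|^2$ to \eqref{key} in two regions, using Lemma \ref{l:sum}.

If $\rho(z)\le r$, Lemma \ref{l:rho}(a) gives $\delta(y-z,\tau)\ge\max\{r,\sqrt\tau\}$. This region therefore contributes at most
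\[
Cr^{-2}\esssup_t\int_{\rho\le r}\chi|v|^2\le Cr^{-2}(r^4)^{1/11}\le Cr^{-3/2}.
\]
Since $\|\delta^{-4}(\cdot,\tau)\|_{11/6}=C\tau^{-13/11}$, the region $\rho(z)>r$ contributes at most
\[
CS(r)\int_0^\infty\min\bigl\{S(r)\tau^{-1/2},\tau^{-13/11}\bigr\}\,d\tau .
\]
The last integral tends to zero as $r\to\infty$. Hence, for all large $r$,
\[
S(2r)\le Cr^{-3/2}+\tfrac14S(r).
\]
As $2^{3/2}<4$, iteration gives $S(r)\le Cr^{-3/2}$.

\emph{Step 3: the sharp rate.} We now know that $|G|\le C\rho^{-3}$. By \eqref{key} and Lemma \ref{l:rho}(c), $|v|\le C\rho^{-2}$, which is \eqref{main}. If $\cB=O(\mu^{-2})$, it follows that $|G|\le C\rho^{-4}$. One more application of \eqref{key} and Lemma \ref{l:rho}(c) gives \eqref{exp}.
\end{proof}

\begin{remark}
The proof uses \eqref{LEI} only outside a ball. The vector $m$ is the long-time average of the momentum flux $\gamma$ through a spherical shell surrounding the body. It is parallel to $e_1$ unless $\sR=I$. When $m\ne0$, as for a body in steady translation with $b=0$, \eqref{exp} shows that the rate \eqref{main} cannot be improved.
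\end{remark}

\section{On Uniqueness and Regularity}

For $\omega\equiv0$, let $\mathscr S$ be the class of $T$-periodic solenoidal fields with
\[
\mu u\in L^\infty(L^\infty),\qquad\partial_tu\in L^\infty(W^{1,2}),\qquad\nabla^2\partial_tu\in L^2(L^2),\qquad\nabla u\in L^\infty(W^{1,2}).
\]
By \cite[Theorem 3.1]{G}, if the number $\mathsf D$ in \eqref{D} is smaller than a constant depending on $\Omega$ and $T$, then \eqref{NS} has a solution $u_*\in\mathscr S$ with $\nabla p_*\in L^\infty(L^2)$ and $\mu|u_*|\le c(\Omega,T)\,\mathsf D$.

\begin{theorem}\label{t:uni}
Let the data satisfy \eqref{H}, with $\lambda>0$ and $\cB=O(\mu^{-3/2})$. Suppose that a suitable weak solution $(u_*,p_*)$ satisfies
\[
u_*\in W^{1,2}(L^2_{\rm loc})\cap L^2(W^{2,2}_{\rm loc}),\qquad \beta:=\esssup|x||u_*|<\tfrac12 .
\]
Then every suitable weak solution has velocity $u_*$. In particular, let $\omega\equiv0$, $\bar\xi\ne0$, and let $\mathsf D$ be smaller than a suitable constant depending on $\Omega$ and $T$. Then every suitable weak solution coincides with the regular solution of \cite{G}.
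\end{theorem}

\begin{proof}
Let $(u,p)$ be a suitable weak solution and $w=u-u_*$. We use \eqref{LEI} with the lift $a=u_*$, for which $b-N(a)=\nabla p_*$. Take $\phi=\psi(x)\vartheta(t)$, where $\sum_n\vartheta(t+nT)=1$ and $\psi$ is a standard radial cut-off between $B_R$ and $B_{2R}$. Since $(\omega\times x)\cdot\nabla\psi=0$, integration by parts gives
\[
\int_0^T\!\!\int\psi|\nabla w|^2\le\int_0^T\!\!\int\psi\,(w\cdot\nabla w)\cdot u_*+\frac CR\int_0^T\!\!\int_{R<|x|<2R}\bigl(|w|^2+|p-p_*||w|\bigr).
\]
Here we used that $u$ and $u_*$ are bounded for large $|x|$.

By Lemma \ref{l:sum}, the $L^2$-norm of $w(t)$ on the shell $R<|x|<2R$ is at most $CR^{3/22}$. Moreover $G\in L^\infty(L^2)$ for both solutions. By \eqref{press}, the norm of $p-p_*$ in $L^1(L^2)$ on the shell is thus at most $CR^{1/2}$. Hence the last term vanishes as $R\to\infty$. Hardy's inequality now gives $\|\nabla w\|^2_{L^2(L^2)}\le2\beta\|\nabla w\|^2_{L^2(L^2)}$, so $w=0$.
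\end{proof}

\begin{theorem}\label{t:reg}
For every $M>0$ there is $T_0=T_0(\Omega,M)>0$ with the following property. Let $\omega\equiv0$, $\bar\xi\ne0$, $\mathsf D<\infty$, and
\[
\|\xi\|_{W^{1,\infty}}+\|b\|_{L^\infty(L^2)}+\|\cB\|_{L^\infty(L^2)}\le M,\qquad T\le T_0 .
\]
Then \eqref{NS} has a solution with $u\in\mathscr S$ and $\nabla p\in L^\infty(L^2)$.
\end{theorem}

\begin{proof}
Let $w$ solve \eqref{app} and put $Y=1+\|\nabla w\|_2^2$. By \eqref{en} there is $t_0$ with $Y(t_0)\le C_0(\Omega,M)$. Test \eqref{app} with $-P\Delta w$. By \eqref{hey},
\[
\|J_\eps w\cdot\nabla w\|_2\le C\|\nabla w\|_2^{3/2}\bigl(\|P\Delta w\|_2+\|\nabla w\|_2\bigr)^{1/2},
\]
and therefore $Y'+\|P\Delta w\|_2^2\le C_1(\Omega,M)Y^3$. If $T\le T_0:=(4C_1C_0^2)^{-1}$, then $Y\le2C_0$ on a whole period. The solution of Theorem \ref{t:ex} thus satisfies $\nabla u\in L^\infty(L^2)$ and $\partial_tu,\nabla^2u,\nabla p\in L^2(L^2)$. In particular $\|u\|_\infty+\|\nabla u\|_3\in L^2(0,T)$.

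Let $\partial^h$ be the difference quotient in time, and $z=\partial^h(u-a)$. Then $z$ is bounded in $L^2(L^2)$ uniformly in $h$, and
\[
\partial_tz-\Delta z+\nabla\partial^hp=\partial^h\bigl[(\xi-u)\cdot\nabla u+b-\partial_ta+\Delta a\bigr].
\]
The right side has $L^2$-norm at most $k_h(t)(1+\|\nabla z\|_2)$, with $k_h\ge1$ bounded in $L^2(0,T)$. Testing with $z$ and with $-P\Delta z$ gives
\[
\frac d{dt}\|z\|_2^2+\|\nabla z\|_2^2\le Ck_h^2(1+\|z\|_2^2),\qquad
\frac d{dt}\|\nabla z\|_2^2+\|P\Delta z\|_2^2\le Ck_h^2(1+\|\nabla z\|_2^2).
\]
Apply Gronwall's lemma to these inequalities in turn, starting at a time where the differentiated quantity does not exceed its mean. Letting $h\to0$ and using \eqref{hey}, we find $\partial_tu\in L^\infty(W^{1,2})$ and $\nabla^2u\in W^{1,2}(L^2)\subset L^\infty(L^2)$. Hence $u$ is bounded and $\nabla p\in L^\infty(L^2)$. By Theorem \ref{t:main}, $\mu u$ is bounded as well.
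\end{proof}

\section{On the Optimality of the Results}

We first show that Theorem \ref{t:main} fails for every motion with $\lambda=0$, in which case $\mu=1+|x|$. We use the Landau solutions (see \cite{Sv}). For $\alpha>0$ let
\[
A_\alpha(y)=\frac{2\,e_1\times y}{(1+\alpha)|y|-y_1},\qquad q_\alpha(y)=\frac{4\bigl((1+\alpha)y_1-|y|\bigr)}{|y|\bigl((1+\alpha)|y|-y_1\bigr)^2}.
\]
The pair $(\curl A_\alpha,q_\alpha)$ solves the steady unforced Navier--Stokes equations in $\R^3\setminus\{0\}$. As $\alpha\to0$ it blows up on the positive $y_1$-axis, but stays bounded away from it. Our construction was suggested by Shi's result \cite{Shi} that certain large homogeneous forces admit no axisymmetric self-similar solution.

\begin{theorem}\label{t:counter}
Let $\xi,\omega\in W^{2,2}$ be $T$-periodic with $\lambda=0$. There are a $T$-periodic force $b=\Div\cB\in W^{1,2}(L^2)$ with $|\cB|\le C(1+|x|)^{-2}$, and a corresponding bounded suitable weak solution, smooth in $x$, such that
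\[
\limsup_{|x|\to\infty}\frac{|x|\,|u(x,t)|}{(\log|x|)^{1/4}}\ge4\qquad\text{for all }t.
\]
If $\xi\equiv\omega\equiv0$, the force and the solution are smooth and steady.
\end{theorem}

\begin{proof}
Let $\sigma$ be a smooth function of $y_1/|y|$, equal to $0$ for $y_1\le|y|/4$ and to $1$ for $y_1\ge|y|/2$. Put
\[
\mathcal A_\alpha(y)=(\sigma A_\alpha)(y)+(\sigma A_\alpha)(-y),\qquad \mathcal P_\alpha(y)=(\sigma q_\alpha)(y)+(\sigma q_\alpha)(-y),\qquad U_\alpha=\curl\mathcal A_\alpha .
\]
In each of the cones $\pm y_1>|y|/2$ the pair $(U_\alpha,\mathcal P_\alpha)$ is a Landau solution. Outside the cones, $(1+\alpha)|y|\mp y_1\ge|y|/2$. By homogeneity,
\begin{equation}\label{res}
|-\Delta U_\alpha+U_\alpha\cdot\nabla U_\alpha+\nabla\mathcal P_\alpha|\le C|y|^{-3}\qquad\text{uniformly in }\alpha\in(0,1].
\end{equation}
Moreover,
\[
|\partial_\alpha^j\nabla^k\mathcal A_\alpha|\le C\alpha^{-1-j-k}|y|^{-k},\qquad|\partial_\alpha^j\nabla^k\mathcal P_\alpha|\le C\alpha^{-2-j-k}|y|^{-2-k}.
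\]

Let $a$ be the lift of Lemma \ref{l:hopf}. Choose $L\ge3$ so that $|y(x,t)|<L$ on the support of $a$ and on the body, and let $\chi$ be the cut-off of Section 3. Define
\[
\alpha(y)=(\log|y|)^{-1/4},\qquad v=\curl\bigl[\chi(y)\mathcal A_{\alpha(y)}(y)\bigr],\qquad\pi=\chi(y)\mathcal P_{\alpha(y)}(y).
\]
For $k\ge1$ we have $|\nabla^k\alpha|\le C\alpha^5|y|^{-k}$. The chain rule then shows that, for $|y|>2L$,
\[
|\nabla^kv|\le C\alpha^{-2-k}|y|^{-1-k},\qquad|\nabla^kv-\nabla^kU_\alpha|\le C\alpha^{3-k}|y|^{-1-k},\qquad|\nabla\pi-\nabla\mathcal P_\alpha|\le C\alpha^2|y|^{-3}.
\]
Here $U_\alpha$ and $\mathcal P_\alpha$ are differentiated at fixed $\alpha$ and then evaluated at $\alpha=\alpha(y)$. In particular,
\[
|v\cdot\nabla v-U_\alpha\cdot\nabla U_\alpha|\le C(\alpha^3\alpha^{-3}+\alpha^{-2}\alpha^2)|y|^{-3}.
\]
By \eqref{res}, the smooth field $f:=-\Delta v+v\cdot\nabla v+\nabla\pi$ satisfies $|f|\le C|y|^{-3}$. Since $1/\alpha$ grows only logarithmically, we also have $v\in L^6$, $\nabla v\in L^2$ and $|y|\nabla f\in L^2$.

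As $v$ is odd and $\pi$ is even, $f$ is odd. It therefore has zero mean on every sphere $|y|=r$. Let $n_i(r,\cdot)$ be the solution with zero mean of $\Delta_{S^2}n_i=f_i(r\,\cdot)$ on the unit sphere. Let $F$ be the tensor whose $i$-th row is the tangential field $r\nabla_{S^2}n_i$. Then $F$ is smooth and vanishes on $B_L$, and
\[
\Div F=f,\qquad|F(y)|\le C|y|\max_{|z|=|y|}|f(z)|\le C|y|^{-2}.
\]

The fields $v,\pi,F$ are equivariant under rotations about $e_1$. Hence, with $y=y(x,t)$,
\[
u=a+\sQ^\top v(y),\qquad p=\pi(y),\qquad\cB=\nabla\Delta^{-1}N(a)+\sQ^\top F(y)\sQ
\]
are $T$-periodic. The two parts of $u$ have disjoint supports and $\lambda=0$, so \eqref{NS} holds with $b=\Div\cB=N(a)+\sQ^\top f(y)$. The field $N(a)$ is bounded, has bounded support, and lies in $W^{1,2}(L^2)$. Thus $b$ and $\cB$ have the stated properties. The solution $u$ is itself a lift, so \eqref{LEI} is trivial. Finally, on the positive $y_1$-axis beyond $2L$ one computes
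\[
v=\frac{4e_1}{\alpha(y)|y|}=\frac{4(\log|y|)^{1/4}}{|y|}\,e_1 .\qedhere
\]
\end{proof}

Our last result shows that the restriction $|x|\ge R$ in \eqref{main} is needed. It is the only place where we use the following theorem of OpenAI \cite{OA}, as stated by Lei and Ren \cite{LR}. There is $f\in C_0^\infty(\R^3\times(0,\infty))$ for which the Navier--Stokes equations in $\R^3$, with force $f$ and zero initial velocity, have a smooth solution on $[0,1)$ that is supported in a fixed compact set and whose velocity is unbounded as $t\to1$.

\begin{proposition}\label{p:sing}
For all $T$-periodic $\xi,\omega\in W^{2,2}$ there is a $T$-periodic force $b=\Div\cB$, with $b$ and $\cB$ bounded and of bounded support, for which \eqref{NS} has an unbounded suitable weak solution.
\end{proposition}

\begin{proof}
Let $(U,\Pi)$ be a suitable Leray--Hopf solution in $\R^3\times(0,3)$ with the above force and zero initial value \cite{CKN}. By weak-strong uniqueness it vanishes for small $t$ and is unbounded as $t\to1$. By $\eps$-regularity and Serrin's interior estimates, all spatial derivatives of $U$ are bounded outside some ball $B_{R}$. Since $U\in L^\infty(L^2)$ and $\Pi=\Delta^{-1}\Div(f-\Div(U\otimes U))$, the same is true of $\Pi$ and $\partial_tU$ after enlarging $R$. By Leray's structure theorem, $U$ is smooth on some open time interval $I\subset(2,3)$.

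Let $\theta$ be a radial cut-off between $B_{3R}$ and $B_{4R}$. Let $Z$ be Bogovskii's solution of $\Div Z=U\cdot\nabla\theta$ in $2R<|z|<5R$ \cite[Section III.3]{Gab}. Let $\eta(t)$ be smooth and pass from $1$ to $0$ within a compact subset of $I$. The pair $(\eta(\theta U-Z),\eta\theta\Pi)$ has compact support in space-time, and it differs from $(U,\Pi)$ only where the latter is regular. It is therefore an unbounded solution with a bounded force, and it satisfies the local energy inequality.

Rescale this solution parabolically so that its life span is less than $T$. Place it in the inertial frame, away from the body and from the support of the lift $a$ of Lemma \ref{l:hopf}. Pass to the body frame, extend periodically, and add $a$. We obtain an unbounded suitable weak solution of \eqref{NS} whose force $b$ is bounded and has bounded support. Finally, extend $b$ into the body so that its integral vanishes. Bogovskii's formula on a large ball then provides $\cB$.
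\end{proof}

\end{document}
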